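\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\dd}{{\rm d}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\begin{document}
\title{An elementary proof of the decomposition for storage processes with alternating L\'evy inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the workload decomposition of Boxma and Kella for a storage process whose L\'evy input alternates at stopping times. The reflection term cancels when two values of the transform parameter are compared, and what remains is a martingale with bounded increments. No stochastic calculus is needed, and one hypothesis of the original theorem becomes a conclusion.
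\end{abstract}

\section{Introduction}

A classical result of queueing theory (e.g., \cite{FC}) says that server vacations add an independent term to the steady state workload of an M/G/1 queue. Kella and Whitt \cite{KW91} found the same phenomenon for L\'evy processes with secondary jump input. Boxma and Kella \cite{BK} then treated a buffer which is fed by a subordinator during {\em down} periods and evolves as a reflected L\'evy process with no negative jumps during {\em up} periods. Their periods are delimited by arbitrary stopping times, so that no Markov or regenerative structure is available.

The proof in \cite{BK} rests on the companion paper \cite{KB}. There the martingale of \cite{KW92} is extended to stochastic integrals with respect to L\'evy processes, its quadratic variation is computed, and strong laws are obtained for the martingale, the net input and the regulator. A more general version of the martingale part, also based on It\^o's formula, was later given by Kella and Yor \cite{KY}.

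Our aim is to prove the main theorem of \cite{BK} without these results. The idea is that the regulator enters the suitably normalized transform identity in the same way for every value $\alpha$ of the transform parameter. Subtracting the identities for two values $\alpha$ and $\beta$ removes it, and with it the only unbounded increments. The strong law for bounded martingale differences then applies, and letting $\beta\downarrow0$ identifies the limit.

Section~\ref{sec:prelim} lists the textbook facts that we use, and Section~\ref{sec:main} contains the model, the theorem and the complete proof. In Section~\ref{sec:compare} we compare the argument with earlier ones and credit its ingredients. Section~\ref{sec:polling} recalls the consequence for polling systems.

For background on vacation models see the survey \cite{Doshi}, and for another approach to decompositions with interruptions or secondary jumps see \cite{IK}.

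\section{Preliminaries}\label{sec:prelim}

Throughout, $\{\F_t\,|\ t\ge0\}$ is a filtration satisfying the usual conditions. L\'evy processes are c\`adl\`ag and adapted, start at zero, and have increments after time $t$ that are independent of $\F_t$. We write $a\wedge b=\min(a,b)$ and $a^+=\max(a,0)$, and abbreviate {\em almost surely} to a.s.\ and {\em Laplace-Stieltjes transform} to LST. The proof uses four facts.

\begin{description}
\item{(i)} If $X$ is a L\'evy process with no negative jumps, then its exponent $\psi(\alpha)=\log Ee^{-\alpha X(1)}$ is finite, convex and continuous on $[0,\infty)$, with right derivative $\psi'(0)=-EX(1)<\infty$ (e.g., \cite{Kyp}). Optional stopping of Wald's martingale $e^{-\alpha X(t)-\psi(\alpha)t}$ gives, for bounded stopping times $a\le b$,
\begin{equation}\label{eq:wald}
E\left[\left.e^{-\alpha(X(b)-X(a))-\psi(\alpha)(b-a)}\,\right|\F_a\right]=1\ .
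\end{equation}
\item{(ii)} If $x$ is a c\`adl\`ag function with $x(0)\ge0$ and no negative jumps, then $l(t)=\sup_{s\le t}(-x(s))^+$ is continuous and nondecreasing, $l(0)=0$, $x+l\ge0$, and the measure $\dd l$ is carried by the zeros of $x+l$ (e.g., Section~IX.2 of \cite{Asm}).
\item{(iii)} A discrete time martingale whose increments are bounded by a constant satisfies $M(n)/n\to0$ a.s.\ (\cite{Feller}, p.~243).
\item{(iv)} A pointwise limit of LSTs of distributions on $[0,\infty)$ is the LST of a proper distribution, provided it tends to $1$ as $\alpha\downarrow0$ (\cite{Feller}, Section~XIII.1).
\end{description}

\section{The decomposition for alternating L\'evy inputs}\label{sec:main}

The model is that of \cite{BK}. Let $0=T_0\le S_1\le T_1\le S_2\le\cdots$ be a.s.\ finite stopping times with $T_n\to\infty$ a.s. Put $J(t)=1$ on the down periods $[T_{n-1},S_n)$ and $J(t)=0$ on the up periods $[S_n,T_n)$.

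Let $X_u$ be a L\'evy process with no negative jumps and exponent $\varphi$, where $\varphi'(0)>0$. By convexity $\varphi(\alpha)>0$ for $\alpha>0$. Let $X_d$ be a subordinator with exponent $-\eta$, where $\eta'(0)<\infty$. These two processes may be dependent. The net input is
\[
\tilde X(t)=\int_{(0,t]}J(s-)\,\dd X_d(s)+\int_{(0,t]}(1-J(s-))\,\dd X_u(s)\ ,
\]
which is just a finite sum of increments of $X_d$ and $X_u$. For an $\F_0$-measurable $W(0)\ge0$, the regulator and the content process are
\[
L(t)=\sup_{0\le s\le t}\bigl(-W(0)-\tilde X(s)\bigr)^+,\qquad W(t)=W(0)+\tilde X(t)+L(t)\ .
\]
For $\alpha>0$ define
\begin{align*}
\psi_\alpha(s)&=\varphi(\alpha)(1-J(s))-\eta(\alpha)J(s)\ ,\\
G_\alpha(t)&=\frac1\alpha\int_0^t\psi_\alpha(s)e^{-\alpha W(s)}\dd s\ ,\\
V_\alpha(t)&=G_\alpha(t)+\frac{e^{-\alpha W(0)}-e^{-\alpha W(t)}}{\alpha}\ .
\end{align*}
Since $W\ge0$,
\begin{equation}\label{eq:bound}
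|V_\alpha(t)-V_\alpha(s)|\le\frac{1+(\varphi(\alpha)+\eta(\alpha))|t-s|}{\alpha}\ .
\end{equation}

\begin{Lemma}\label{lem:mean}
$EV_\alpha(\sigma)=EL(\sigma)$ for every $\alpha>0$ and every bounded stopping time $\sigma$.
\end{Lemma}

\proof
The stopping times $\sigma\wedge m\wedge T_m\wedge\inf\{t\,|\ L(t)\ge m\}$ increase with $m$ and eventually equal $\sigma$. By bounded convergence for $V_\alpha$ and monotone convergence for $L$, we may therefore assume that $\sigma\le m\wedge T_m$ and $L(\sigma)\le m$ for some integer $m$. The process
\[
C(t)=\alpha L(t)-\int_0^t\psi_\alpha(s)\dd s
\]
is then continuous, with total variation on $[0,\sigma]$ bounded by a constant $K$.

Write $\tau_0,\tau_1,\tau_2,\ldots$ for $T_0,S_1,T_1,\ldots$, and partition $[0,\sigma]$ by the stopping times
\[
\sigma\wedge\tau_k\wedge(\tau_{k-1}+i/n)\ ,\qquad 1\le k\le 2m,\quad 0\le i\le mn\ .
\]
Let $a\le b$ be the points with indices $(k,i-1)$ and $(k,i)$. On $[a,b]$ the net input has the increments of a single L\'evy process $X$, namely $X_d$ for odd $k$ and $X_u$ for even $k$. Thus $X(b)-X(a)=W(b)-W(a)-(L(b)-L(a))$, and multiplying (\ref{eq:wald}) by $e^{-\alpha W(a)}$ gives
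\[
Ee^{-\alpha W(a)}=E\left[e^{-\alpha W(b)}e^{C(b)-C(a)}\right].
\]
Subtract $Ee^{-\alpha W(b)}$ and sum over all steps $[a,b]$ of the partition:
\begin{equation}\label{eq:sum}
Ee^{-\alpha W(0)}-Ee^{-\alpha W(\sigma)}=E\sum_{[a,b]}e^{-\alpha W(b)}\left(e^{C(b)-C(a)}-1\right).
\end{equation}
The sum is bounded in absolute value by $Ke^K$. Replacing each $e^{C(b)-C(a)}-1$ by $C(b)-C(a)$ changes it by at most $Ke^K\max|C(b)-C(a)|$, which vanishes as $n\to\infty$. Since $W$ is right continuous and is evaluated at right endpoints, the sum converges pathwise to
\[
\int_0^\sigma e^{-\alpha W(s)}\dd C(s)=\alpha L(\sigma)-\alpha G_\alpha(\sigma)\ ,
\]
where we used that $W=0$ almost everywhere with respect to $\dd L$, by (ii). Bounded convergence in (\ref{eq:sum}) completes the proof.\qed

The right side in Lemma~\ref{lem:mean} does not depend on $\alpha$. This is all that we need to know about it for the next step.

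\begin{Lemma}\label{lem:two}
For all $\alpha,\beta>0$, $(G_\alpha(t)-G_\beta(t))/t\to0$ a.s.\ as $t\to\infty$.
\end{Lemma}

\proof
Let $M=V_\alpha-V_\beta$. By Lemma~\ref{lem:mean}, $EM(\sigma)=0$ for every bounded stopping time $\sigma$. Taking $\sigma=n$ and $\sigma=n+1_A$ with $A\in\F_n$ shows that $\{M(n)\}$ is a martingale. By (\ref{eq:bound}), the increments of $M$ over intervals of length at most one are bounded by a constant, so (iii) yields $M(t)/t\to0$ a.s. Finally, $G_\alpha-G_\beta-M$ is bounded.\qed

We can now prove the main result of \cite{BK} (Theorem~2 in the arXiv version). There, inequality (\ref{eq:stable}) is an additional hypothesis.

\begin{Theorem}\label{th:main}
Suppose that, for some finite random variable $W(\infty)$, some constant $p_d$ and each $\alpha\ge0$,
\begin{equation}\label{eq:hyp}
\frac1t\int_0^te^{-\alpha W(s)}\dd s\to Ee^{-\alpha W(\infty)}\qquad\mbox{and}\qquad\frac1t\int_0^tJ(s)\dd s\to p_d
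\end{equation}
a.s.\ as $t\to\infty$. Then
\begin{equation}\label{eq:stable}
p_d\le\frac{\varphi'(0)}{\eta'(0)+\varphi'(0)}\ ,
\end{equation}
and there is a finite nonnegative random variable $W_d$ with the following two properties. If $p_d>0$, then a.s., for all $\alpha\ge0$,
\begin{equation}\label{eq:Wd}
\frac{\int_0^te^{-\alpha W(s)}J(s)\dd s}{\int_0^tJ(s)\dd s}\to Ee^{-\alpha W_d}\ .
\end{equation}
Whatever the value of $p_d$, with
\[
\pi_\ell=1-\left(1+\frac{\eta'(0)}{\varphi'(0)}\right)p_d\ ,\qquad\pi=\frac{\eta'(0)}{\eta'(0)+\varphi'(0)}\ ,
\]
we have for $\alpha>0$ that
\begin{align}\label{eq:decomp}
Ee^{-\alpha W(\infty)}&=\pi_\ell\frac{\varphi'(0)\alpha}{\varphi(\alpha)}\\
&\quad+(1-\pi_\ell)\left(1-\pi+\pi\frac{\eta(\alpha)}{\eta'(0)\alpha}\frac{\varphi'(0)\alpha}{\varphi(\alpha)}\right)Ee^{-\alpha W_d}\ .\nonumber
\end{align}
(If $\eta'(0)=0$, then $\pi=0$ and the term multiplied by $\pi$ is omitted.)
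\end{Theorem}

\proof
Put $w(\alpha)=Ee^{-\alpha W(\infty)}$, $c=\varphi'(0)+\eta'(0)$ and $g(s)=\varphi'(0)-cJ(s)$. By (\ref{eq:hyp}), the time average of $g$ converges a.s.\ to $\ell=\varphi'(0)-cp_d$. For $\beta>0$,
\[
\left|\frac{\psi_\beta(s)}{\beta}e^{-\beta W(s)}-g(s)\right|\le\delta(\beta)+c\left(1-e^{-\beta W(s)}\right),
\]
where $\delta(\beta)=|\varphi(\beta)/\beta-\varphi'(0)|+|\eta(\beta)/\beta-\eta'(0)|$. Average this over $[0,t]$, and use Lemma~\ref{lem:two} to replace $G_\beta$ by $G_\alpha$. The result is that a.s.
\[
\limsup_{t\to\infty}\left|\frac{G_\alpha(t)}{t}-\ell\,\right|\le\delta(\beta)+c\,(1-w(\beta))\ .
\]
As $W(\infty)$ is finite, the right side vanishes along $\beta=1/k$, $k\to\infty$. Hence, for each $\alpha>0$,
\begin{equation}\label{eq:limit}
G_\alpha(t)/t\to\ell\quad\mbox{a.s.}
\end{equation}
Since $G_\alpha(t)/t$ is bounded, Lemma~\ref{lem:mean} now gives $\ell=\lim EL(t)/t\ge0$, which is (\ref{eq:stable}).

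Next let $D_\alpha(t)=\int_0^te^{-\alpha W(s)}J(s)\dd s$, so that
\[
\alpha G_\alpha(t)=\varphi(\alpha)\int_0^te^{-\alpha W(s)}\dd s-(\varphi(\alpha)+\eta(\alpha))D_\alpha(t)\ .
\]
By (\ref{eq:hyp}) and (\ref{eq:limit}), a.s.
\begin{equation}\label{eq:d}
\frac{D_\alpha(t)}{t}\to d(\alpha):=\frac{\varphi(\alpha)w(\alpha)-\alpha\ell}{\varphi(\alpha)+\eta(\alpha)}\ .
\end{equation}
The function $d$ is continuous, with $d(0+)=(\varphi'(0)-\ell)/c=p_d$. As $D_\alpha(t)$ is monotone in $\alpha$, convergence at rational $\alpha$ implies convergence at all $\alpha>0$ outside a single null set.

If $p_d>0$, then for large $t$ the ratio $D_\alpha(t)/D_0(t)$ is, on each such path, the LST of a distribution on $[0,\infty)$. By (iv) its limit $d(\alpha)/p_d$ is the LST of a finite random variable $W_d$, which proves (\ref{eq:Wd}). If $p_d=0$, then $d\equiv0$ because $0\le D_\alpha\le D_0$, and we take $W_d=0$. In both cases $d(\alpha)=p_dEe^{-\alpha W_d}$, and (\ref{eq:d}) reads
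\begin{equation}\label{eq:short}
w(\alpha)=\frac{\alpha\ell}{\varphi(\alpha)}+p_d\left(1+\frac{\eta(\alpha)}{\varphi(\alpha)}\right)Ee^{-\alpha W_d}\ .
\end{equation}
This is (\ref{eq:decomp}), since $\ell=\pi_\ell\varphi'(0)$, $(1-\pi_\ell)(1-\pi)=p_d$ and $(1-\pi_\ell)\pi=p_d\eta'(0)/\varphi'(0)$.\qed

We recall from \cite{BK} what (\ref{eq:decomp}) means. By the generalized Pollaczek-Khinchin formula (e.g., \cite{KW92}), $\varphi'(0)\alpha/\varphi(\alpha)$ is the LST of $W_u=\sup_{s\ge0}X_u(s)$. If $X_d$ has drift $c_d$ and L\'evy measure $\nu_d$, then
\[
\frac{\eta(\alpha)}{\alpha}=c_d+\int_0^\infty e^{-\alpha x}\nu_d(x,\infty)\dd x\ ,
\]
so $\eta(\alpha)/(\eta'(0)\alpha)$ is the LST of a random variable $Y_e$ (take $Y_e=0$ if $\eta'(0)=0$). Let $I_\ell$ and $I$ be Bernoulli variables with means $\pi_\ell$ and $\pi$; note that $0\le\pi_\ell\le1$ by (\ref{eq:stable}). Comparing transforms, with $\sim$ denoting equality in distribution, gives the following.

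\begin{Corollary}
Under (\ref{eq:hyp}), with $W_u,Y_e,W_d,I_\ell,I$ independent,
\[
W(\infty)\sim I_\ell W_u+(1-I_\ell)\bigl(I(W_u+Y_e)+W_d\bigr)\ .
\]
\end{Corollary}

\section{What has been saved?}\label{sec:compare}

In \cite{BK} the limit (\ref{eq:limit}) is imported from \cite{KB}, where it is reached in four stages.
\begin{description}
\item{(a)} An exponential martingale for L\'evy stochastic integrals is used to show that $V_\alpha-L$ is a local martingale.
\item{(b)} Its quadratic variation is found by It\^o's formula and compensation of the jump measure. This leads to $(V_\alpha(t)-L(t))/t\to0$.
\item{(c)} A separate strong law for $\tilde X$ is proved by truncating the large jumps of $X_u$ and $X_d$.
\item{(d)} A pathwise result on the reflection map converts the rate of $\tilde X$ into the rate of $L$.
\end{description}
The results of \cite{KY} shorten and generalize (a) and (b) within stochastic calculus, and do not address (c) and (d). In the proof above, (a) becomes the telescoping sum (\ref{eq:sum}). Stage (b) is avoided because $V_\alpha-V_\beta$ has bounded increments. Stages (c) and (d) are avoided because the constant $\ell$ is read off at $\beta\downarrow0$, so the a.s.\ growth of $\tilde X$ and $L$ never has to be studied. Of course, \cite{KB} and \cite{KY} also cover general bounded integrands or jump diffusions, which the decomposition does not require and which we do not treat.

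The individual ingredients have well known origins. Lemma~\ref{lem:mean} is the mean value form of the Kella-Whitt martingale \cite{KW92}, in the switching version of \cite{KB}. Its proof adapts the usual summation by parts argument for the product of a martingale and a process of finite variation (cf.\ Section~2.3 of \cite{EK}). Lemma~\ref{lem:two} amounts to using the test function
\[
f(x)=\frac{e^{-\beta x}}{\beta}-\frac{e^{-\alpha x}}{\alpha}\ ,\qquad f'(0)=0\ ,
\]
and a vanishing derivative at the boundary is the classical way to suppress a reflection term; see \cite{NY} for martingales built from general functions of a reflected L\'evy process. Finding a constant by sending the transform parameter to zero is the familiar last step in deriving the Pollaczek-Khinchin formula. The passage from (\ref{eq:limit}) to (\ref{eq:decomp}) follows \cite{BK}. Our contribution is to combine these devices so that (b)--(d) are no longer needed.

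\begin{Remark}\rm
The two proofs use the hypotheses differently. In \cite{BK} it is (\ref{eq:stable}) that determines the rate of $L$. Here the constant is determined by the finiteness of $W(\infty)$, which \cite{BK} assumes as well. This is why (\ref{eq:stable}) can be dropped from the assumptions.
\end{Remark}

\section{Application to polling systems}\label{sec:polling}

The motivation in \cite{BK} was the work decomposition for polling systems, which goes back to \cite{BG} in the case of Poisson arrivals. Suppose that the total input to the queues is a subordinator with exponent $-\eta$, and that during visits the server removes work at rate $r>\eta'(0)$ whenever the system is not empty. Regard visits as up periods and switchover times as down periods. If these begin and end at stopping times as in Section~\ref{sec:main}, the total workload is the process $W$ with $\varphi(\alpha)=r\alpha-\eta(\alpha)$. Then $1-\pi_\ell=p_dr/\varphi'(0)$, and (\ref{eq:short}) factorizes as
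\[
Ee^{-\alpha W(\infty)}=\frac{\varphi'(0)\alpha}{\varphi(\alpha)}\left(\pi_\ell+(1-\pi_\ell)Ee^{-\alpha W_d}\right).
\]
We thus recover the following result of \cite{BK}.

\begin{Corollary}
If (\ref{eq:hyp}) holds and $\varphi(\alpha)=r\alpha-\eta(\alpha)$, then $W(\infty)\sim W_u+(1-I_\ell)W_d$ with $W_u,I_\ell,W_d$ independent. In particular, $W(\infty)\sim W_u+W_d$ when $p_d=1-\eta'(0)/r$.
\end{Corollary}

\end{document}
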